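\documentclass[journal,twocolumn,final]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPp}{\mathcal{P}_{>0}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\mfF}{\mathfrak{F}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\uu}[1]{\mathbf{u}^{(#1)}}
\newcommand{\ee}[1]{\mathbf{e}^{(#1)}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Dh}{\mathbb{D}_{\mathbb{H}}}
\newcommand{\Do}{\overline{\mathbb{D}}_{\mathbb{H}}}
\newcommand{\Du}{\underline{\mathbb{D}}_{\mathbb{H}}}
\newcommand{\majo}{\succsim}
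\newcommand{\eqdef}{\coloneqq}

\begin{document}

\title{Relative entropy from entropy\\ by a variational formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gour and Tomamichel that entropies are in bijection with relative entropies that are continuous in the second argument. We write the relative entropy belonging to a given entropy as an unconstrained supremum over channels. Data-processing and continuity on the whole probability simplex, boundary included, can be read off this formula, and a single majorisation relation shows that it returns the given entropy. The only result used without proof is the Hardy-Littlewood-P\'olya theorem on majorisation.
\end{abstract}

\section{Introduction}

The axiomatic study of information measures goes back to Shannon~\cite{shannon48} and R\'enyi~\cite{renyi61}, and is surveyed by Csisz\'ar~\cite{csiszar08}. Gour and Tomamichel~\cite{gt21} proposed to keep, apart from a normalisation, only two requirements:
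\begin{enumerate}
\item monotonicity, under mixing for an entropy $\HH$ and under data-processing for a relative entropy $\D$; and
\item additivity for product distributions.
\end{enumerate}
Their main theorem~\cite[Section~V]{gt21} states that the relation
\begin{align}
\HH(\p) = \log n - \D\big(\p\|\uu{n}\big) \label{eq:relation}
\end{align}
is a bijection between entropies and those relative entropies that are continuous in the second argument. Here $\uu{n}$ is the uniform distribution on $n$ symbols.

The difficulty is to construct $\D$ from $\HH$. In~\cite{gt21}, $\D(\p\|\q)$ is first defined for positive rational $\q$, using a dilution channel due to Brand\~ao \emph{et al.}~\cite{brandao15}. The axioms are verified there by comparison with a minimal and a maximal extension of $\HH$ (see also~\cite{gt20}). Continuity comes from a triangle inequality, which rests on an evaluation of relative entropies at deterministic first arguments and has to be carried over to the rational domain. Finally, $\D$ is extended by taking limits. The continuity estimate used for this deteriorates near the boundary of the simplex, so that the limits there call for a further argument.

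Another route is offered by the fact that every entropy is a mixture of R\'enyi entropies. This grew out of work by Jensen~\cite{jensen19} and Mu-Pomatto-Strack-Tamuz~\cite{mu21} and is stated in~\cite[Proposition~II.4]{rubboli26}. It is a deeper result, whose proof combines large-sample majorisation with extension and representation theorems for positive functionals.

In this work we define the relative entropy for all pairs at once, by
\begin{align}
\Dh(\p\|\q) = \sup_W \big\{ H_{\min}(\q W) - \HH(\p W) \big\} , \label{eq:intro}
\end{align}
where $W$ runs over all channels and $H_{\min}$ is the min-entropy. The closest earlier construction that we know of is the minimal extension of~\cite{gt21}, which amounts to admitting in~\eqref{eq:intro} only channels for which $\q W$ is exactly uniform. Our contribution is to remove this constraint. The feasible set then no longer depends on $\q$, and $\q$ enters only through the largest entry of $\q W$. Continuity therefore holds for an elementary reason that has nothing to do with the axioms. We need no maximal extension, no preparatory bounds or continuity theory for relative entropies, no Lorenz curves, and no extension from a dense set. We do retain from~\cite{gt21} the use of dilution and, in a condensed form, the easy passage from $\D$ to $\HH$.

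Sections~\ref{sec:pre} and~\ref{sec:axioms} fix the notation and recall the axioms. Section~\ref{sec:var} derives the three properties of~\eqref{eq:intro} that we need, and Section~\ref{sec:biject} deduces the bijection. Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}
\label{sec:pre}

\subsection{Conventions and notation}

Logarithms are to base $2$. Let $\cP(n)$ be the set of probability row vectors on $[n] \eqdef \{1,\ldots,n\}$, and $\cPp(n)$ the set of those with no zero entry. Note that $\cPp(n)\cap\bbQ^n$ is dense in $\cP(n)$. We write $\uu{n} = [\frac1n,\ldots,\frac1n]$ and $\ee{n} = [1,0,\ldots,0]$, so that $\uu{1}=\ee{1}=1$. The min-entropy is $H_{\min}(\q) \eqdef -\log\max_x q_x$. A \emph{channel} is a row-stochastic matrix $W$, acting as $\p\mapsto\p W$, and $\cS(n,m)$ is the set of $n\times m$ channels. The symbol $\otimes$ stands for the Kronecker product, and inequalities between vectors are meant entry-wise.

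\subsection{Majorisation}

We write $\p\majo\p'$ if, for every $j$, the $j$ largest entries of $\p$ sum to at least as much as the $j$ largest entries of $\p'$. Vectors are padded with zeros where necessary, and so may have different lengths. We use two standard facts.
\begin{enumerate}
\item[(M1)] If $\p,\p'\in\cP(n)$ and $\p\majo\p'$, then some $W\in\cS(n,n)$ satisfies $\p W=\p'$ and $\uu{n}W=\uu{n}$.
\item[(M2)] If all column sums of a channel $T$ are at most $1$, then $\p\majo\p T$ for every input $\p$.
\end{enumerate}
The first is the Hardy-Littlewood-P\'olya theorem~\cite{hardy34}. For the second, observe that any $j$ entries of $\p T$ add up to $\sum_x p_x t_x$ with weights $t_x\in[0,1]$ such that $\sum_x t_x\leq j$. Such a sum is largest when the $j$ largest entries of $\p$ receive weight $1$.

\section{Axioms for entropies and relative entropies}
\label{sec:axioms}

The following definitions are those of~\cite{gt21}.

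\begin{definition}
An \emph{entropy} is a function $\HH:\bigcup_n\cP(n)\to[0,\infty)$ with the following properties.
\begin{itemize}
\item Monotonicity: $\p\majo\p'$ implies $\HH(\p)\leq\HH(\p')$.
\item Additivity: $\HH(\p\otimes\p')=\HH(\p)+\HH(\p')$.
\item Normalisation: $\HH(\uu{2})=1$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{relative entropy} is a function $\D:\bigcup_n\cP(n)\times\cP(n)\to[0,\infty]$ with the following properties.
\begin{itemize}
\item Data-processing inequality (DPI): for every channel $W$, $\D(\p W\|\q W)\leq\D(\p\|\q)$.
\item Additivity: $\D(\p\otimes\p'\|\q\otimes\q')=\D(\p\|\q)+\D(\p'\|\q')$.
\item Normalisation: $\D(\ee{2}\|\uu{2})=1$.
\end{itemize}
It is \emph{continuous in the second argument} if $\D(\p\|\q_j)\to\D(\p\|\q)$ in $[0,\infty]$ for all $\p,\q\in\cP(n)$ and all sequences $\q_j\to\q$ with $\q_j\in\cPp(n)$.
\end{definition}

The normalisations propagate to all dimensions by an argument found already in~\cite{shannon48}.

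\begin{lemma}\label{lem:log}
For every entropy $\HH$, every relative entropy $\D$ and all $n\in\bbN$, we have $\HH(\uu{n})=\D(\ee{n}\|\uu{n})=\log n$.
\end{lemma}

\begin{proof}
Let $f(n)$ denote either quantity. Then $f(nm)=f(n)+f(m)$ and $f(2)=1$, so $f(2^k)=k$ for all integers $k\geq0$. Moreover, $f(n)\leq f(n+1)$. For $\HH$ this holds because $\uu{n}\majo\uu{n+1}$. For $\D$ it is the DPI for the channel that fixes the symbols in $[n]$ and sends $n+1$ to a uniformly random element of $[n]$. Given $j\in\bbN$, choose $k$ with $2^k\leq n^j<2^{k+1}$. Both $jf(n)$ and $j\log n$ lie in $[k,k+1]$, so $|f(n)-\log n|\leq 1/j$ for every $j$.
\end{proof}

In particular, $\D(1\|1)=0$. Also $\HH(\ee{n})=\HH(1)=0$, since $\ee{n}$ and $1$ majorise each other.

\section{A variational extension of entropies}
\label{sec:var}

We now introduce the quantity on which the proof rests.

\begin{definition}
For an entropy $\HH$ and $\p,\q\in\cP(n)$, let
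\begin{align}
\Dh(\p\|\q) \eqdef \sup_W \big\{ H_{\min}(\q W)-\HH(\p W) \big\} , \label{eq:def}
\end{align}
where the supremum is over all $m\in\bbN$ and $W\in\cS(n,m)$.
\end{definition}

\begin{lemma}\label{lem:main}
Let $\HH$ be an entropy, $n\in\bbN$ and $\p\in\cP(n)$. Then,
\begin{enumerate}
\item[(1)] $\Dh$ takes values in $[0,\infty]$ and satisfies the DPI;
\item[(2)] $\q\mapsto\Dh(\p\|\q)$ is a continuous map from $\cP(n)$ to $[0,\infty]$;
\item[(3)] $\Dh(\p\|\uu{n})=\log n-\HH(\p)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Property (1)]
The channel with a single output contributes the value $0$ to~\eqref{eq:def}. For any channel $V$, the quantity $\Dh(\p V\|\q V)$ is the supremum in~\eqref{eq:def} restricted to channels of the form $VW$.
\end{proof}

\begin{proof}[Proof of Property (2)]
As a supremum of continuous functions of $\q$, the map is lower semi-continuous. Next, if $\q'\geq\lambda\q$ with $\lambda>0$, then $\q'W\geq\lambda\q W$ for every channel $W$, and thus
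\begin{align}
\Dh(\p\|\q')\leq\Dh(\p\|\q)-\log\lambda . \label{eq:scale}
\end{align}
For fixed $\q\in\cP(n)$ and $\lambda\in(0,1)$, every $\q'\in\cP(n)$ close enough to $\q$ satisfies $\q'\geq\lambda\q$, as the zero entries of $\q$ impose no condition. Letting $\lambda\to1$ gives upper semi-continuity.
\end{proof}

For the last property we absorb the largest column sum of a channel into a pair of uniform ancillas. This device appears in the analysis of the work cost of a channel by Faist-Dupuis-Oppenheim-Renner~\cite{faist15}.

\begin{proof}[Proof of Property (3)]
The identity channel attains the value $\log n-\HH(\p)$. Now let $W$ be any channel and $c>0$ its largest column sum. Since $H_{\min}(\uu{n}W)=\log n-\log c$, it remains to show that
\begin{align}
\HH(\p)\leq\HH(\p W)+\log c . \label{eq:column}
\end{align}
For $k\in\bbN$ set $\ell=\lceil ck\rceil$, and let $U\in\cS(k,\ell)$ have all entries equal to $1/\ell$. The column sums of the channel $W\otimes U$ are at most $ck/\ell\leq1$, so (M2) yields
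\begin{align}
\p\otimes\uu{k}\majo(\p W)\otimes\uu{\ell} .
\end{align}
By monotonicity, additivity and Lemma~\ref{lem:log}, we find $\HH(\p)\leq\HH(\p W)+\log(\ell/k)$. This becomes~\eqref{eq:column} as $k\to\infty$.
\end{proof}

Note that $\Dh(\p\|\q')$ is finite for $\q'\in\cPp(n)$, by Property~(3) and Eq.~\eqref{eq:scale} with $\q=\uu{n}$.

\section{Bijection between entropies and relative entropies}
\label{sec:biject}

For a relative entropy $\D$ and $\p\in\cP(n)$, define
\begin{align}
\mfF(\D)(\p)\eqdef\log n-\D\big(\p\|\uu{n}\big) .
\end{align}
We can now prove the theorem of~\cite{gt21}, together with an explicit form of the inverse.

\begin{theorem}\label{thm:bijection}
The map $\mfF$ is a bijection from the relative entropies that are continuous in the second argument onto the entropies. Its inverse is $\HH\mapsto\Dh$.
\end{theorem}

We first check, in two propositions, that both maps take values in the right sets. The padding by deterministic factors in the next proof is taken from~\cite{gt21}.

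\begin{prop}\label{prop:down}
If $\D$ is any relative entropy, then $\mfF(\D)$ is an entropy.
\end{prop}

\begin{proof}
Let $\p\in\cP(n)$ and $\p'\in\cP(m)$ satisfy $\p\majo\p'$. Then $\p\otimes\ee{m}\majo\p'\otimes\ee{n}$, and both vectors lie in $\cP(nm)$. By (M1) and the DPI, $\D(\p'\otimes\ee{n}\|\uu{nm})\leq\D(\p\otimes\ee{m}\|\uu{nm})$. By additivity and Lemma~\ref{lem:log}, this reads
\begin{align}
\D\big(\p'\|\uu{m}\big)+\log n\leq\D\big(\p\|\uu{n}\big)+\log m . \label{eq:mono}
\end{align}
The case $\p=1$ gives $\D(\p'\|\uu{m})\leq\log m$ for all $\p'$, so $\mfF(\D)$ is finite and nonnegative. Rearranging~\eqref{eq:mono} now gives monotonicity. Additivity is inherited from $\D$, and normalisation holds since $\D(\uu{2}\|\uu{2})\leq\D(1\|1)=0$ by the DPI.
\end{proof}

For the other direction we recall the dilution channel~\cite{brandao15,gt21}. Write $\q\in\cPp(n)\cap\bbQ^n$ as $[k_1/k,\ldots,k_n/k]$ with $k,k_x\in\bbN$, and split $[k]$ into consecutive blocks of sizes $k_1,\ldots,k_n$. Let $V\in\cS(n,k)$ send $x$ to a uniformly random element of block $x$, and let $R\in\cS(k,n)$ report the block containing its input. Then $\q V=\uu{k}$ and $VR$ is the identity. Applying the DPI to $V$ and then to $R$, we see that any function $\D$ obeying the DPI satisfies
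\begin{align}
\D(\p\|\q)=\D\big(\p V\|\uu{k}\big)\quad\text{for all }\p\in\cP(n) . \label{eq:dilute}
\end{align}

\begin{prop}\label{prop:up}
If $\HH$ is an entropy, then $\Dh$ is a relative entropy that is continuous in the second argument, and $\mfF(\Dh)=\HH$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:main} gives everything except additivity; in particular, $\Dh(\ee{2}\|\uu{2})=1-\HH(\ee{2})=1$. Suppose first that $\q$ and $\q'$ are positive and rational, with dilution channels $V$ and $V'$. The channel $V\otimes V'$ maps $\q\otimes\q'$ to $\uu{kk'}$ and is undone by $R\otimes R'$, so~\eqref{eq:dilute} holds for it too. Using Property~(3) and the additivity of $\HH$, we get
\begin{align}
\Dh(\p\otimes\p'\|\q\otimes\q')
&=\log(kk')-\HH(\p V\otimes\p'V') \notag\\
&=\Dh(\p\|\q)+\Dh(\p'\|\q') .
\end{align}
The first and last expressions are continuous $[0,\infty]$-valued functions of $(\q,\q')$ by Property~(2). They agree on a dense set, and hence everywhere.
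\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
In view of Propositions~\ref{prop:down} and~\ref{prop:up}, only the injectivity of $\mfF$ is left. For positive rational $\q$, Eq.~\eqref{eq:dilute} says that $\D(\p\|\q)=\log k-\mfF(\D)(\p V)$. If $\D$ is continuous in the second argument, these values determine it for all $\q$.
\end{proof}

The descriptions of $\mfF^{-1}$ given in~\cite{gt21} follow as well. For positive rational $\q$, Eq.~\eqref{eq:dilute} becomes
\begin{align}
\Dh(\p\|\q)=\log k-\HH\big([\,p_1\uu{k_1},\ldots,p_n\uu{k_n}]\big) ,
\end{align}
so $\Dh$ is the continuous extension of the right-hand side. Further, the minimal extension $\Du(\p\|\q)$ is the supremum of $\log k-\HH(\rr)$ over all pairs $(\rr,\uu{k})$ to which a channel maps $(\p,\q)$. The maximal extension $\Do(\p\|\q)$ is the infimum over all such pairs that a channel maps to $(\p,\q)$. Properties~(1) and~(3) give $\Du\leq\Dh\leq\Do$. For positive rational $\q$ all three coincide, because $(\p V,\uu{k})$ is feasible in both problems.

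\section{Conclusion}
\label{sec:conc}

We have obtained the correspondence between entropies and relative entropies from one formula that is valid for all supports. Data-processing and continuity follow from the form of~\eqref{eq:def} alone, and the only substantial estimate on $\HH$ is the bound~\eqref{eq:column}.

Although our proof does not use it, the triangle inequality of~\cite[Section~IV-C]{gt21} explains why the min-entropy appears. With a uniform endpoint it states that $\D(\p\|\q)\geq H_{\min}(\q)-\HH(\p)$ for every relative entropy $\D$ with $\mfF(\D)=\HH$. By its definition, $\Dh$ is the smallest function that satisfies both this bound and the DPI. Hence, among all relative entropies belonging to a given entropy, the one that is continuous in the second argument is also the smallest.

\end{document}
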